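\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmint}{Theorem}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{quesint}[thmint]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
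\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title[Unirationality of K-moduli of del Pezzo surfaces]
{Unirationality of K-moduli of del Pezzo surfaces and a Belyi theorem for Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible component of a K-moduli space of two dimensional log Fano pairs is unirational. In particular, no component of a K-moduli space of del Pezzo surfaces is a curve of positive genus, which answers a question of A.~Petracci. We also show that the opposite happens in high dimension: a smooth projective curve is the normalization of an irreducible component of a K-moduli space of Fano varieties if and only if it is defined over a number field.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety with klt singularities admits a K\"ahler-Einstein metric precisely when it is K-polystable. By the work of many authors, completed by Y.~Liu, C.~Xu and Z.~Zhuang~\cite{LXZ}, the K-polystable Fano varieties of dimension $n$ and anticanonical volume $V$ are the points of a projective scheme $M_{n,V}$, the K-moduli space. There is likewise a projective moduli space $M_{n,V,N}$ of K-polystable log Fano pairs $(X,\Delta)$ with $N\Delta$ integral. See the book~\cite{Xu} and the survey~\cite{XZ}.

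The local structure of these spaces is governed by finite dimensional geometric invariant theory, and this has been used to show that they can be reducible or non-reduced~\cite{KaP,PV}. Their global geometry has mostly been studied one family at a time. In dimension two, Y.~Odaka, C.~Spotti and S.~Sun~\cite{OSS} described the components containing smooth del Pezzo surfaces. But there are infinitely many other components, whose general members are singular, and J.~Martinez-Garcia and C.~Spotti~\cite{MS} showed that their dimensions are unbounded. A.~Petracci found a connected component of $M_{2,22/15}$ isomorphic to $\PP^1$, and asked the following.

\begin{quesint}[{\cite[Question 1.2]{Pet}}]\label{ques}
Is there a volume $V$ for which some connected component of $M_{2,V}$ is a smooth curve of positive genus?
\end{quesint}

We show that the answer is no. The result holds for components of any dimension, and it allows an arbitrary boundary divisor.

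\begin{thmint}\label{thmint:main}
For all $V$ and $N$, every irreducible component of $M_{2,V,N}$, with its reduced structure, is unirational.
\end{thmint}

\begin{corint}\label{corint}
Every connected component of $M_{2,V}$ is unirational and simply connected. Every one dimensional connected component is isomorphic to $\PP^1$.
\end{corint}

A log del Pezzo surface is resolved by a blow-up of the plane. However, its singularities force the blown-up points into special position, and spaces of special configurations of points need not be unirational. We get around this by running the minimal model program. It ends with a $\PP^1$-fibration or with a del Pezzo surface of Picard rank one, and in the second case a Riemann-Roch computation shows that the surface is either equisingularly rigid or has a vector field. In every case the original surface can be rebuilt by a sequence of choices, each ranging over a rational variety.

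Del Pezzo surfaces of rank one have been studied in depth by S.~Keel and J.~M\textsuperscript{c}Kernan~\cite{KeM}, J.~Lacini~\cite{Lac}, and K.~Palka and T.~Pe{\l}ka~\cite{PP1,PP2}. The last two authors describe the equisingular families that occur in their classification. Our proof uses no classification. The vanishing of obstructions that we need is a variant of a result of P.~Hacking and Y.~Prokhorov~\cite{HP}.

In the final section we give examples showing that Theorem~\ref{thmint:main} fails in high dimension, in the strongest possible way for curves.

\begin{thmint}\label{thmint:belyi}
A smooth connected complex projective curve is the normalization of an irreducible component of some $M_{n,V}$ if and only if it can be defined over $\Qb$.
\end{thmint}

The proof uses the theorem of I.~Cheltsov and J.~Ross, from the recent preprint~\cite{CR}, that moduli spaces of rank two bundles of odd degree on a curve are K-stable. Their theorem already produces components birational to the moduli space of curves of genus $g$, which is not unirational for large $g$. To obtain a prescribed curve we follow an idea of S.~Diaz, R.~Donagi and D.~Harbater~\cite{DDH}, who combined Belyi's theorem with coverings branched at one moving point to show that every curve over $\Qb$ is a Hurwitz space. We then encode such a covering in a finite quotient of a product of Fano manifolds. Theorem~\ref{thmint:main} does not depend on~\cite{CR}.

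\section{Background on log Fano pairs, K-moduli and moduli of bundles}

\subsection{Log Fano pairs and their families}

Varieties are irreducible, and are over $\C$ unless we say otherwise. We regard $\Qb$ as a subfield of $\C$. For a variety $S$ over $\Qb$, a point $s\in S(\C)$ is a $\Qb$-morphism $\Spec\C\to S$. To \emph{shrink} $S$ is to replace it by an open $\Qb$-subscheme containing the image of $s$. We refer to~\cite{KoM} for singularities of pairs and for the minimal model program.

A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor, such that $-(K_X+\Delta)$ is ample. If $\Delta=0$ we call $X$ a \emph{Fano variety}, or a \emph{del Pezzo surface} when $\dim X=2$.

Suppose that $\dim X=2$. Then $X$ is a rational surface with quotient singularities. In particular its singularities are rational. The exceptional divisor of any resolution has simple normal crossings, its components are smooth rational curves, and two components meet in at most one point.

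\begin{defn}
A \emph{family of log Fano pairs} over a smooth variety $S$ is a flat projective morphism $\cX\to S$ with normal connected geometric fibres, together with an effective $\Q$-divisor $\bD$ whose support contains no fibre, such that $K_{\cX/S}+\bD$ is $\Q$-Cartier and every geometric fibre of $(\cX,\bD)$ is a log Fano pair.
\end{defn}

\subsection{K-moduli spaces}

We will not need the definition of K-stability, only the following properties. We write $M_{n,V}=M_{n,V,1}$. This is consistent, since an integral klt boundary is zero.

\begin{thm}\label{thm:Kmod}
Fix positive integers $n,N$ and a rational number $V>0$.
\begin{enumerate}
\item There is a projective scheme $M_{n,V,N}$, defined over $\Q$, whose complex points are the isomorphism classes of K-polystable log Fano pairs with $\dim X=n$, $(-K_X-\Delta)^n=V$ and $N\Delta$ integral.
\item Let $(\cX,\bD)\to S$ be a family of log Fano pairs of dimension $n$ and volume $V$ over a smooth variety, with $N\bD$ integral. The points with K-semistable fibre form an open set $U\subset S$. There is a morphism $U\to M_{n,V,N}$ sending each point with K-polystable fibre to the class of that fibre.
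\item The completed local ring of $M_{n,V}$ at $[X]$ is the ring of $\Aut(X)$-invariants in the hull of the $\Q$-Gorenstein deformations of $X$. In particular, $\dim_{[X]}M_{n,V}$ is at most the dimension of the space of first order deformations of $X$.
\item The scheme $M_{2,V}$ is normal.
\end{enumerate}
\end{thm}

For (i) and (ii) see~\cite{Xu,XZ}, and~\cite{BLX} for the openness. The flatness conditions in the moduli functor are automatic for the families in (ii), because the base is smooth and the fibres are klt. Part (iii) is the \'etale slice theorem of~\cite{AHR}, in the form used in~\cite{KaP,Pet}. Part (iv) holds because $\Q$-Gorenstein deformations of del Pezzo surfaces are unobstructed; see~\cite[Proposition 3.1]{HP} and~\cite{Pet}.

\begin{thm}[\cite{Zh,LZ}]\label{thm:perm}
A product of K-polystable Fano varieties is K-polystable. If a finite group acts freely in codimension one on a K-polystable Fano variety, then the quotient is a K-polystable Fano variety.
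\end{thm}

\subsection{Rank two bundles on a curve}

This subsection is used only in Section~\ref{sec:ex}. Let $C$ be a smooth projective curve of genus $g\geq4$, and let $L$ be a line bundle of degree one on $C$. We denote by $\SU(C,L)$ the moduli space of stable rank two bundles with determinant $L$. Up to isomorphism it does not depend on $L$. The group $J[2]$ of $2$-torsion line bundles on $C$ acts on it by tensor product.

\begin{thm}\label{thm:bundles}
The following hold.
\begin{enumerate}
\item $\SU(C,L)$ is a Fano manifold of dimension $3g-3$, Picard rank one and index two~\cite{Ram}.
\item The Kodaira-Spencer map $H^1(C,T_C)\to H^1(\SU(C,L),T)$ is an isomorphism~\cite{NR1}.
\item Every isomorphism $\SU(C,L)\to\SU(C',L')$ has the form $E\mapsto\tau_*E\otimes F$ for a unique isomorphism $\tau:C\to C'$ and some line bundle $F$. This gives an exact sequence
\[ 1\to J[2]\to\Aut\SU(C,L)\to\Aut C\to1. \]
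See~\cite{MN,KoP,HR}.
\item The fixed locus of a nonzero element of $J[2]$ has dimension $g-1$~\cite{NR2}.
\item $\SU(C,L)$ is K-stable~\cite[Theorem 1.1]{CR}.
\end{enumerate}
\end{thm}

Dualization does not appear in (iii) because $E^*\cong E\otimes L^{-1}$ in rank two. The map in (ii) is natural with respect to the isomorphisms in (iii). In particular it is equivariant for $\Aut\SU(C,L)$, which acts on the source through $\Aut C$.

\section{Deformations and unirationality}

In this section we show that every two dimensional log Fano pair belongs to a family, defined over $\Qb$, whose base is a rational variety. There are only countably many such families, and Theorem~\ref{thmint:main} will follow.

\subsection{Deformations in Picard rank one}

\begin{prop}\label{prop:rank-one}
Let $X$ be a del Pezzo surface of Picard rank one. Let $\pi:Y\to X$ be its minimal resolution, with reduced exceptional divisor $E$. Then
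\[ h^1(Y,T_Y(-\log E))\leq h^0(Y,T_Y(-\log E)). \]
If $H^0(Y,T_Y)=0$, then the pair $(Y,E)$ is defined over $\Qb$.
\end{prop}

\begin{proof}
Write $E=E_1+\cdots+E_k$ with $E_i^2=-b_i\leq-2$, and
\[ K_Y=\pi^*K_X-\sum_i d_iE_i,\qquad 0\leq d_i<1. \]
Since $K_Y\cdot E_i=b_i-2$, we have
\begin{equation}\label{eq:K2}
K_Y^2=K_X^2-\sum_i d_i(b_i-2).
\end{equation}
The surface $Y$ is rational of Picard rank $k+1$. Hence $K_Y^2=9-k$, and Riemann-Roch gives $\chi(T_Y)=2K_Y^2-10=K_Y^2-1-k$. The exact sequence
\[ 0\to T_Y(-\log E)\to T_Y\to\bigoplus_i\cO_{E_i}(E_i)\to0 \]
and \eqref{eq:K2} now yield
\begin{equation}\label{eq:chi}
\begin{split}
\chi(T_Y(-\log E))&=K_Y^2-1-k+\sum_i(b_i-1)\\
&=K_X^2-1+\sum_i(1-d_i)(b_i-2).
\end{split}
\end{equation}
This integer is greater than $-1$, so it is non-negative.

By Serre duality, $H^2(T_Y(-\log E))$ is dual to $\operatorname{Hom}(\cO_Y(-K_Y),\Omega^1_Y(\log E))$. The divisor $-K_Y=-\pi^*K_X+\sum d_iE_i$ is big. By the Bogomolov-Sommese vanishing theorem~\cite[Corollary 6.9]{EV}, a line bundle with a nonzero map to $\Omega^1_Y(\log E)$ has Kodaira dimension at most one. Thus $H^2(T_Y(-\log E))=0$, and the inequality follows.

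Suppose that $H^0(Y,T_Y)=0$. Then $H^1(T_Y(-\log E))=0$. Spread $(Y,E)$ out to a smooth projective family, with a relative normal crossing divisor, over a smooth affine variety $S$ over $\Qb$. After shrinking $S$, the same group $H^1$ vanishes on every fibre. Vector fields on $S$ then lift locally to vector fields on the total space which are tangent to the divisor. Integrating them shows that the family of pairs is locally analytically trivial. Since $S(\C)$ is connected, $(Y,E)$ is isomorphic to the fibre over a point of $S(\Qb)$.
\end{proof}

When there is a vector field, its orbits give a fibration which meets the negative curves in a simple way.

\begin{lem}\label{lem:field}
Let $Y$ be a smooth projective rational surface with $H^0(Y,T_Y)\neq0$. There are a smooth projective surface $Y'$, a birational morphism $Y'\to Y$ and a $\PP^1$-fibration $Y'\to\PP^1$ with the following property. At most two horizontal curves on $Y'$ have negative self-intersection, and they are disjoint sections.
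\end{lem}

\begin{proof}
The group $\Aut^0(Y)$ is a nontrivial connected linear algebraic group, so it has a subgroup $G$ isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$. By the theorems of Rosenlicht and L\"uroth there is a $G$-invariant rational map $Y\dashrightarrow\PP^1$ whose general fibre is an orbit closure. Its base points are fixed by $G$. Blowing them up repeatedly gives a $G$-surface $Y'$ and an invariant morphism $Y'\to\PP^1$. A general fibre $F$ is smooth and has a dense orbit, so $F\cong\PP^1$.

A curve of negative self-intersection is $G$-invariant. If it is horizontal, its intersection with $F$ is finite and invariant, and so consists of fixed points. For general $F$ this intersection is transverse.

If $G=\mathbb{G}_a$, then $F$ has one fixed point. So there is at most one such curve, and it is a section. If $G=\mathbb{G}_m$, then $F$ has two fixed points, at which the tangent weights have opposite signs. The fixed locus in $Y'$ is smooth, and the weights are constant along each of its components. Its horizontal part therefore consists of two disjoint sections, and every horizontal negative curve is one of them.
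\end{proof}

\subsection{Construction of rational models}

\begin{defn}\label{defn:model}
Let $Y$ be a smooth projective surface and $D=\sum D_i$ a simple normal crossing divisor on $Y$. A \emph{rational model} of $(Y,D)$ consists of a smooth rational variety $S$, a smooth projective morphism $\cY\to S$ and a relative simple normal crossing divisor $\cD=\sum\cD_i$, all over $\Qb$, together with a point $s\in S(\C)$ and an isomorphism $Y\cong\cY_s$ taking each $D_i$ to $\cD_{i,s}$. We require that
\begin{enumerate}
\item the generic fibres of $\cY$, of each $\cD_i$, and of each nonempty $\cD_i\cap\cD_j$ are rational varieties over the field $\Qb(S)$;
\item the restriction $\Pic(\cY)\to\Pic(Y)$ is surjective.
\end{enumerate}
\end{defn}

For $i\neq j$, condition (i) says that $\cD_i\cap\cD_j$ is empty or a section. Both conditions persist if we omit components of $D$. They also persist if we pull back along a dominant morphism $S'\to S$ from a smooth rational variety over $\Qb$, with a chosen point $s'$ over $s$.

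\begin{lem}\label{lem:blowup}
Suppose that $(Y,D)$ has a rational model. Let $Y'\to Y$ be the blow-up of any point $y$, and let $D'$ be the reduced preimage of $D\cup\{y\}$. Then $(Y',D')$ has a rational model.
\end{lem}

\begin{proof}
Let $S'\subset\cY$ be the locally closed stratum of $(\cY,\cD)$ containing $y$. That is, we intersect those $\cD_i$ for which $y\in D_i$, taking $\cY$ if there are none, and we remove the other components of $\cD$. Then $S'$ is smooth over $S$, and it is rational by (i). The point $y$ defines $s'\in S'(\C)$.

Blow up $\cY\times_SS'$ along its tautological section. The result is smooth and projective over $S'$, with fibre $Y'$ at $s'$. The strict transforms of the $\cD_i$ and the exceptional divisor have relative simple normal crossings. The exceptional divisor is the projectivization of a rank two vector bundle on $S'$, and it meets each strict transform in a section or not at all. The other strata are birational to pull-backs of old ones. This proves (i). Condition (ii) holds because $\Pic(Y')$ is generated by $\Pic(Y)$ and the exceptional curve.
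\end{proof}

\begin{lem}\label{lem:fibration}
Let $Y\to\PP^1$ be a $\PP^1$-fibration on a smooth projective surface. Suppose that the reduced divisor $D$ consists of vertical curves and at most two sections, the sections being disjoint. Then $(Y,D)$ has a rational model.
\end{lem}

\begin{proof}
We may enlarge $D$ so that its vertical part is a union of full fibres, including all the singular ones. It has simple normal crossings. We argue by induction on the Picard rank of $Y$.

Suppose first that all fibres are smooth. Then $Y$ is a Hirzebruch surface, so $Y$ and its line bundles are defined over $\Qb$. Let $S$ be the open subset of $\prod_i|D_i|$ where the curves are smooth and their sum has simple normal crossings. Let $\cY$ be the constant family and let $\cD_i$ be the universal divisors. Over $\Qb(S)$, each $\cD_i$ is a section of the ruling or a fibre over a rational point. Two of them are disjoint or meet in one rational point. Hence this is a rational model.

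Suppose now that $F=\sum m_iF_i$ is a singular fibre. We have $-K_Y\cdot F=2$, while $-K_Y\cdot F_i$ equals $1$ for a $(-1)$-curve and is non-positive otherwise. So the multiplicities of the $(-1)$-curves in $F$ add up to at least two. A section meets just one component of $F$, and that component has multiplicity one. Thus if a $(-1)$-curve of $F$ meets two sections in $D$, there is another $(-1)$-curve which meets neither.

We can therefore contract a $(-1)$-curve of $F$ meeting at most one section in $D$. The sections remain disjoint. The new pair has a rational model by induction, and Lemma~\ref{lem:blowup} gives one for $(Y,D)$.
\end{proof}

\subsection{Reduction to Mori fibre spaces}

Let $(X,\Delta)$ be a log Fano pair of dimension two, and let $\pi:Y\to X$ be the minimal resolution. We will see that an irreducible curve $C\subset Y$ with $K_Y\cdot C<0$ deforms along with $Y$. The next proposition takes care of all the other curves. These include the $\pi$-exceptional curves.

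\begin{prop}\label{prop:reduction}
There are a birational morphism $\sigma:\hat Y\to Y$ from a smooth projective surface and a simple normal crossing divisor $D$ on $\hat Y$ such that
\begin{enumerate}
\item $D$ contains the $\sigma$-exceptional curves and the strict transform of every irreducible curve $C\subset Y$ with $K_Y\cdot C\geq0$;
\item $(\hat Y,D)$ has a rational model.
\end{enumerate}
\end{prop}

\begin{proof}
We first pass to the anticanonical model. Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Since $\pi$ is minimal, $\Delta_Y$ is effective. The pair $(Y,\Delta_Y)$ is klt, and $-K_Y-\Delta_Y$ is nef and big. Let $-K_Y=P+Q$ be the Zariski decomposition, with $P$ nef. The minimality of the negative part gives $Q\leq\Delta_Y$. So $(Y,Q)$ is klt, and $P=-(K_Y+Q)$ is nef and big.

By the basepoint-free theorem, $P$ defines a birational morphism $h:Y\to X'$ onto a normal surface. It contracts $Q$, so $P=-h^*K_{X'}$ and $X'$ is a del Pezzo surface. If an irreducible curve $C$ is not contracted by $h$, then
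\[ -K_Y\cdot C=P\cdot C+Q\cdot C>0. \]
Thus $h$ contracts every curve with $K_Y\cdot C\geq0$.

Now run the minimal model program on $X'$. We obtain a birational morphism $X'\to X_0$ to a klt surface which either has a $\PP^1$-fibration over $\PP^1$ or is a del Pezzo surface of Picard rank one. Given $\hat Y\to Y$, we let $D$ be the reduced exceptional divisor of $\hat Y\to X_0$. It has simple normal crossings and satisfies (i). It remains to choose $\hat Y$ so that (ii) holds.

If $X_0$ has a $\PP^1$-fibration, take $\hat Y=Y$. Then $D$ is vertical, and Lemma~\ref{lem:fibration} applies.

Otherwise let $Y_0\to X_0$ be the minimal resolution, with exceptional divisor $E$. The morphism $Y\to X_0$ factors through $Y_0$. If $H^0(Y_0,T_{Y_0})=0$, then $(Y_0,E)$ is defined over $\Qb$ by Proposition~\ref{prop:rank-one}. It then has a rational model with $S=\Spec\Qb$. Take $\hat Y=Y$, and apply Lemma~\ref{lem:blowup} to each of the point blow-ups which make up $Y\to Y_0$.

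Finally, suppose that $H^0(Y_0,T_{Y_0})\neq0$. Let $Y_0'\to Y_0$ and $Y_0'\to\PP^1$ be given by Lemma~\ref{lem:field}, and take for $\hat Y$ a smooth surface dominating both $Y$ and $Y_0'$. A component of $D$ which is contracted in $Y_0'$ is vertical. Any other component is the strict transform of a curve contracted by $Y_0'\to X_0$, and such a curve has negative self-intersection. Hence the horizontal part of $D$ consists of at most two disjoint sections, and Lemma~\ref{lem:fibration} applies.
\end{proof}

\subsection{Rational families and K-moduli}

\begin{thm}\label{thm:family}
Let $(X,\Delta)$ be a log Fano pair of dimension two with $N\Delta$ integral. There is a family of log Fano pairs $(\cX,\bD)\to S$ over a smooth rational variety, all defined over $\Qb$, such that $N\bD$ is integral and $(X,\Delta)$ is the fibre over some $s\in S(\C)$.
\end{thm}

\begin{proof}
Take $\sigma:\hat Y\to Y$ and $D=\sum D_i$ from Proposition~\ref{prop:reduction}, and let $f:(\cY,\cD)\to S$ be a rational model, with base point $s$. Put $\mu=\pi\circ\sigma$, and define $\hat\Delta$ by $K_{\hat Y}+\hat\Delta=\mu^*(K_X+\Delta)$.

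We first extend the boundary. Among the strict transforms on $Y$ of the components of $\Delta$, let $C_1,\ldots,C_l$ be those with $K_Y\cdot C_j<0$. Let $c_j$ be their coefficients, and put $\Gamma_j=\sigma^*C_j$. By Proposition~\ref{prop:reduction}(i) we can write
\[ \hat\Delta=\sum_jc_j\Gamma_j+\sum_ia_iD_i,\qquad a_i\in\Q. \]
If $D_i$ is not $\mu$-exceptional, then $a_i$ is the coefficient of $\mu(D_i)$ in $\Delta$.

By duality on the integral curve $C_j$, the group $H^1(\cO_{C_j}(C_j))$ is dual to $H^0(K_Y|_{C_j})$, which is zero. Since $H^1(Y,\cO_Y)=0$, we get
\[ H^1(\hat Y,\cO(\Gamma_j))=H^1(Y,\cO(C_j))=0. \]
By Definition~\ref{defn:model}(ii), $\cO(\Gamma_j)$ extends to a line bundle $\cL_j$ on $\cY$. After shrinking $S$, the sheaves $f_*\cL_j$ are locally free and commute with base change. Replace $S$ by the fibre product over $S$ of the bundles of lines in the $f_*\cL_j$, and replace $s$ by the point given by the $\Gamma_j$. The new base is smooth and rational, and each $\Gamma_j$ extends to a relative effective Cartier divisor $\bG_j$. Set
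\[ \hat\bD=\sum_jc_j\bG_j+\sum_ia_i\cD_i. \]

Next we extend the contraction $\mu$. Choose $m>0$ such that the numbers $mc_j$ and $ma_i$ are integers and $-m(K_X+\Delta)$ is Cartier and very ample. Let
\[ \cH=\cO_{\cY}\bigl(-m(K_{\cY/S}+\hat\bD)\bigr). \]
Its restriction $\cH_s$ is $\mu^*\cO_X(-m(K_X+\Delta))$. Since $X$ has rational singularities, Kawamata-Viehweg vanishing on $X$ gives $H^1(\hat Y,\cH_s^t)=0$ for all $t\geq0$. Hence, over the local ring of $S$ at the image of $s$, every $f_*\cH^t$ is free and commutes with base change. In particular, after shrinking $S$, the bundle $\cH$ is relatively globally generated. It is also big on the fibres. So it defines a birational morphism onto a normal variety,
\[ \phi:\cY\to\cX=\Proj_S\bigoplus_{t\geq0}f_*\cH^t, \]
and $\cH$ is the pull-back of a relatively ample line bundle $\cO_\cX(1)$.

By the base change property, $\cX\to S$ is flat along $\cX_s$, we have $\cX_s=X$, and $\phi_s=\mu$. Shrink $S$ so that $\cX\to S$ is flat with normal geometric fibres. The locus in $\cX$ over which $\phi$ has positive dimensional fibres is closed and meets $\cX_s$ in a finite set. Shrinking again, we may assume that it is finite over $S$. Away from this locus $\phi$ is an isomorphism.

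Put $\bD=\phi_*\hat\bD$. If $D_i$ is $\mu$-exceptional, then $\cH$ has degree zero on the fibres of $\cD_i$, so $\phi$ contracts $\cD_i$. It follows that $\bD$ is effective and that $N\bD$ is integral. Its support contains no fibre, and its restriction to $\cX_s$ is $\Delta$, as one checks where $\phi$ is an isomorphism. Pushing forward the definition of $\cH$ shows that $-m(K_{\cX/S}+\bD)$ is a Cartier divisor with line bundle $\cO_\cX(1)$. Finally, the klt condition is open in such a family, so after one more shrinking all the fibres are log Fano pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmint:main}]
Write $M=M_{2,V,N}$. Up to isomorphism there are countably many families over $\Qb$ as in Theorem~\ref{thm:family}. Consider those of volume $V$ which have a K-semistable complex fibre. By Theorem~\ref{thm:Kmod}(ii) they give countably many morphisms $U_\alpha\to M$, where each $U_\alpha$ is a rational variety. By Theorem~\ref{thm:family} their images cover $M(\C)$.

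Let $M_0$ be an irreducible component of $M$. A complex variety is not a countable union of proper closed subsets, so the closure of the image of some $U_\alpha$ contains $M_0$. This closure is irreducible, hence equal to $M_0$. Thus $U_\alpha$ dominates $M_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corint}]
By Theorem~\ref{thm:Kmod}(iv), a connected component $M_0$ of $M_{2,V}$ is a normal projective variety. It is unirational by Theorem~\ref{thmint:main}. A resolution of $M_0$ is simply connected by Serre's theorem~\cite{Ser}, and its fundamental group surjects onto that of $M_0$ because $M_0$ is normal. If $\dim M_0=1$, then $M_0\cong\PP^1$ by L\"uroth's theorem.
\end{proof}

\section{Examples}\label{sec:ex}

We now prove Theorem~\ref{thmint:belyi}. One direction is immediate. Since $M_{n,V}$ is defined over $\Q$, its irreducible components and their normalizations are defined over $\Qb$.

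For the converse, fix a smooth projective curve $B$ of genus $b$ which is defined over $\Qb$. To a general point $p\in B$ we will attach a K-polystable Fano variety $X_p$ which determines $p$, and whose space of first order deformations has dimension at most one.

\subsection{A tower of coverings}

By Belyi's theorem~\cite{Bel} there is a finite morphism $\beta:B\to\PP^1$ which is unramified outside $\{0,1,\infty\}$. Any positive power of the rational function $\beta$ has the same property. So we may assume that $\beta^{-1}\{0,1,\infty\}$ contains $r=2b+3$ distinct points $q_1,\ldots,q_r$. An automorphism of $B$ fixing all of them is the identity, since any other automorphism has at most $2b+2$ fixed points.

Let $e_1,\ldots,e_r$ be the first $r$ primes, and let $e$ be their product. Put $B^\circ=B\setminus\beta^{-1}\{0,1,\infty\}$. For $p\in B^\circ$, the group $H_1(B\setminus\{p,q_1,\ldots,q_r\},\Z)$ is free on $2b$ classes together with small loops $\gamma_i$ around the $q_i$. A loop around $p$ has class $-\sum\gamma_i$. Define
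\[ A=H_1(B\setminus\{p,q_1,\ldots,q_r\},\Z/e)/\langle e_1\gamma_1,\ldots,e_r\gamma_r\rangle\cong(\Z/e)^{2b}\oplus\bigoplus_i\Z/e_i, \]
and let $B_p\to B$ be the corresponding connected branched covering. It is the largest abelian covering of exponent dividing $e$ which is unramified outside $\{p,q_1,\ldots,q_r\}$ and has ramification index dividing $e_i$ over $q_i$. The indices are exactly $e_i$ over $q_i$ and $e$ over $p$. Note that these $r+1$ numbers are distinct.

Let $C_p\to\PP^1$ be the Galois closure of $B_p\to B\to\PP^1$, and let $G$ be its group. We obtain subgroups $K\subset H\subset G$ with
\[ C_p/K=B_p,\qquad C_p/H=B,\qquad H/K=A, \]
and $K$ contains no nontrivial normal subgroup of $G$. Since $|A|\geq30$, the Riemann-Hurwitz formula gives
\[ 2g(B_p)-2\geq30\left(-2+\tfrac12+\tfrac23+\tfrac45+\tfrac{29}{30}\right)=28. \]
Thus $g(C_p)\geq15$, and Theorem~\ref{thm:bundles} applies to $C_p$.

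The covering $C_p\to\PP^1$ is unramified outside $\{0,1,\infty,\beta(p)\}$. A $G$-invariant quadratic differential on $C_p$ comes from one on $\PP^1$ with at most simple poles at these four points. By Serre duality,
\begin{equation}\label{eq:one}
\dim H^1(C_p,T_{C_p})^G\leq1.
\end{equation}

\subsection{Fano quotients}

Choose a line bundle $L$ of degree one on $C_p$, and put $Y_p=\SU(C_p,L)$. Let $\tilde G\subset\Aut(Y_p)$ be the preimage of $G\subset\Aut(C_p)$. It is an extension of $G$ by $J[2]$.

A second factor will record the subgroups $H$ and $K$. Let $\PP_A$ be the projective space of the regular representation of $A$. The group $H$ acts on $\PP_A$ with kernel $K$. Define
\[ Z_p=\{z:G\to\PP_A\ :\ z(hx)=h\cdot z(x)\text{ for }h\in H,\ x\in G\}, \]
with $G$ acting by $(g\cdot z)(x)=z(xg)$. This is a product of $[G:H]$ copies of $\PP_A$, which $G$ permutes transitively. The factor $z\mapsto z(1)$ has stabilizer $H$, and $K$ is the subgroup acting trivially on it. We call it the \emph{base factor}. Let $\tilde G$ act on $Z_p$ through $G$, and set
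\[ W_p=Y_p\times Z_p,\qquad X_p=W_p/\tilde G. \]
Up to isomorphism $X_p$ depends only on $p$.

\begin{lem}\label{lem:free}
The group $\tilde G$ acts freely on $W_p$ outside a closed set of codimension at least three. The variety $X_p$ is a K-polystable Fano variety.
\end{lem}

\begin{proof}
A nonzero element of $J[2]$ has fixed locus of codimension $2g(C_p)-2$ in $Y_p$. Any other nontrivial element of $\tilde G$ has image $g\neq1$ in $G$, and we consider its fixed locus in $Z_p$.

If $g$ moves a factor, this locus has codimension at least $|A|-1$. Otherwise $xgx^{-1}\in H$ for every $x\in G$, and $g$ acts on the factor $z\mapsto z(x)$ through this element. Not all of these conjugates lie in $K$, so $g$ acts on some factor as a nontrivial element of $A$. The eigenspaces of such an element in the regular representation have dimension at most $|A|/2$. Its fixed locus therefore has codimension at least $|A|/2\geq15$.

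The second statement follows from Theorems~\ref{thm:bundles}(v) and~\ref{thm:perm}.
\end{proof}

Let $W_p^\circ\subset W_p$ be the locus where the action is free. The stabilizers contain no reflections, so $W_p^\circ/\tilde G$ is exactly the smooth locus $X_p^\circ$ of $X_p$.

\begin{prop}\label{prop:def}
The space of first order deformations of $X_p$ has dimension at most one.
\end{prop}

\begin{proof}
We use Schlessinger's argument for quotient singularities~\cite{Sch}. Since $X_p$ is normal, the structure sheaf of a first order deformation is the direct image of its restriction to $X_p^\circ$. So the space in question injects into
\[ H^1(X_p^\circ,T)=H^1(W_p^\circ,T)^{\tilde G}=H^1(W_p,T)^{\tilde G}. \]
The last equality holds because $W_p$ is smooth and $W_p\setminus W_p^\circ$ has codimension at least three. Both $Y_p$ and $Z_p$ have $H^1(\cO)=0$, and $H^1(Z_p,T)=0$. By the K\"unneth formula and Theorem~\ref{thm:bundles}(ii),
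\[ H^1(W_p,T)^{\tilde G}=H^1(Y_p,T)^{\tilde G}=H^1(C_p,T_{C_p})^G. \]
Now apply \eqref{eq:one}.
\end{proof}

\begin{prop}\label{prop:torelli}
If $p,p'\in B^\circ$ and $X_p\cong X_{p'}$, then $p=p'$.
\end{prop}

\begin{proof}
We use primes for the groups attached to $p'$. The Fano manifold $W_p$ is simply connected, and hence so is $W_p^\circ$. Thus $W_p^\circ$ is the universal covering of $X_p^\circ$, and $W_p$ is the normalization of $X_p$ in the function field of this covering. An isomorphism $X_p\to X_{p'}$ therefore lifts to an isomorphism $\psi:W_p\to W_{p'}$ which conjugates $\tilde G$ to $\tilde G'$.

Both sides are products of Fano manifolds of Picard rank one. The projections to the factors are the morphisms defined by the extremal rays of the nef cone, so $\psi$ is a product of isomorphisms between factors. The factor $Y_p$ is not a projective space, by Theorem~\ref{thm:bundles}(i), so it is sent to $Y_{p'}$. After composing $\psi$ with an element of $\tilde G'$, we may assume that it sends the base factor of $Z_p$ to that of $Z_{p'}$.

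By Theorem~\ref{thm:bundles}(iii), the isomorphism $Y_p\to Y_{p'}$ gives an isomorphism $\tau:C_p\to C_{p'}$. Conjugation by $\psi$ descends to conjugation by $\tau$, which takes $G$ to $G'$. Comparing the stabilizers of the base factors, and the kernels of their actions, we find that
\[ \tau H\tau^{-1}=H',\qquad \tau K\tau^{-1}=K'. \]
Hence $\tau$ induces an isomorphism $B_p\to B_{p'}$ covering an automorphism $\bar\tau$ of $B$. This automorphism preserves ramification indices, so $\bar\tau(q_i)=q_i$ for all $i$ and $\bar\tau(p)=p'$. By the choice of the $q_i$, the map $\bar\tau$ is the identity.
\end{proof}

\subsection{The component of the K-moduli space}

\begin{proof}[Proof of Theorem~\ref{thmint:belyi}]
The construction of $X_p$ makes sense over any algebraically closed extension of $\C$. Carry it out over the algebraic closure of $\C(B)$, with $p$ the generic point, and spread out. We obtain a dense open set $B_0\subset B^\circ$ and a connected finite \'etale Galois covering $B_1\to B_0$. Over $B_1$ the tower of curves, the line bundle $L$, and the manifold $W$ with its $\tilde G$-action are all defined as smooth families.

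After shrinking $B_0$, the abelian covering of $B$ at a point of $B_1$ over $p$ is connected, with the same group and ramification indices as the generic one. By maximality it is $B_p$. Since $K$ contains no nontrivial normal subgroup of $G$, the top curve of the tower is the Galois closure $C_p$. Quotients by finite groups commute with base change in characteristic zero. So, dividing by $\tilde G$, we get a family of Fano varieties over $B_1$ whose fibre at any point over $p$ is $X_p$.

By Lemma~\ref{lem:free} and Theorem~\ref{thm:Kmod}(ii), this family defines a morphism $B_1\to M_{n,V}$ for some $n$ and $V$. The morphism is invariant under the Galois group, so it descends to
\[ B_0\to M_{n,V},\qquad p\mapsto[X_p]. \]
This map is injective by Proposition~\ref{prop:torelli}. The closure $M_0$ of its image is therefore a projective curve birational to $B$, and its normalization is $B$. By Proposition~\ref{prop:def} and Theorem~\ref{thm:Kmod}(iii), the scheme $M_{n,V}$ has dimension at most one at each point $[X_p]$. Hence $M_0$ is an irreducible component of $M_{n,V}$.
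\end{proof}

\begin{rmk}
The varieties $X_p$ are singular and of very large dimension. We have not determined their K-polystable limits at the points of $B\setminus B^\circ$, so we do not claim that $M_0$ is a connected component. We also do not know the least $n$ for which some $M_{n,V}$ has a component that is not unirational. By Theorem~\ref{thmint:main} it is at least three.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem{Bel} G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem{BLX} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem{CR} I.~Cheltsov and J.~Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

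\bibitem{DDH} S.~Diaz, R.~Donagi and D.~Harbater, \emph{Every curve is a Hurwitz space}, Duke Math. J. \textbf{59} (1989).

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{HP} P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010).

\bibitem{HR} J.-M.~Hwang and S.~Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem{KaP} A.-S.~Kaloghiros and A.~Petracci, \emph{On toric geometry and K-stability of Fano varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem{KeM} S.~Keel and J.~M\textsuperscript{c}Kernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999).

\bibitem{KoM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

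\bibitem{KoP} A.~Kouvidakis and T.~Pantev, \emph{The automorphism group of the moduli space of semistable vector bundles}, Math. Ann. \textbf{302} (1995).

\bibitem{Lac} J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024).

\bibitem{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem{LZ} Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. \textbf{33} (2022).

\bibitem{MS} J.~Martinez-Garcia and C.~Spotti, \emph{Some observations on the dimension of Fano K-moduli}, arXiv:2101.05643.

\bibitem{MN} D.~Mumford and P.~Newstead, \emph{Periods of a moduli space of bundles on curves}, Amer. J. Math. \textbf{90} (1968).

\bibitem{NR1} M.~S.~Narasimhan and S.~Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. \textbf{101} (1975).

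\bibitem{NR2} M.~S.~Narasimhan and S.~Ramanan, \emph{Generalised Prym varieties as fixed points}, J. Indian Math. Soc. \textbf{39} (1975).

\bibitem{OSS} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler-Einstein metrics}, J. Differential Geom. \textbf{102} (2016).

\bibitem{PP1} K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.

\bibitem{PP2} K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. III. Height 3}, arXiv:2508.13609.

\bibitem{Pet} A.~Petracci, \emph{A 1-dimensional component of K-moduli of del Pezzo surfaces}, arXiv:2102.13510.

\bibitem{PV} A.~Petracci and A.~Villa, \emph{K-stable Fano varieties can have obstructed deformations}, arXiv:2611.15330.

\bibitem{Ram} S.~Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. \textbf{200} (1973).

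\bibitem{Sch} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971).

\bibitem{Ser} J.-P.~Serre, \emph{On the fundamental group of a unirational variety}, J. London Math. Soc. \textbf{34} (1959).

\bibitem{Xu} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem{XZ} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem{Zh} Z.~Zhuang, \emph{Product theorem for K-stability}, Adv. Math. \textbf{371} (2020).

\end{thebibliography}

\end{document}
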